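\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}

\begin{document}

\title[Non-vanishing over thin subgroups]
{A short proof of non-vanishing of $L$-functions over thin subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Munsch and I.~E.~Shparlinski have bounded from below the proportion of non-zero values $L(1/2,\chi)$ in a subgroup of index $d\le p^{1/8-\varepsilon}$ of the characters modulo a prime $p$. Their bound depends on the rationals of small height in the dual subgroup and can be of order $1/\log p$. We give a short, self-contained proof of a stronger statement: the proportion exceeds a positive constant for every $p$ and every $d\le p^{1/4-\varepsilon}$. We also give a short proof of their asymptotic formula for the even moments of $L(1,\chi)$.
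\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

For a large prime $p$, a positive proportion of the characters $\chi$ modulo $p$ satisfy $L(1/2,\chi)\ne0$; this is due to Balasubramanian and Murty~\cite{BM}, and Iwaniec and Sarnak~\cite{IS} have obtained the proportion $1/3$. One may ask what remains true when $\chi$ is confined to a subgroup. Averages over subgroups of bounded index appear in the work of Fouvry, Kowalski and Michel~\cite{FKM}, while Khan, Mili\'cevi\'c and Ngo~\cite{KMN} treat Galois orbits to prime power moduli. For subgroups of growing index, see~\cite{LM} on the mean square of $L(1,\chi)$ and~\cite{DKMS} on large values.

Let $p-1=md$, and let $\cG_m$ be the subgroup of $\F_p^*$ of order $d$. We write $\cX_{p,m}$ for the group of the $m$ characters modulo $p$ that are trivial on $\cG_m$. For $d>1$, let $\vartheta(m,p)$ be the least product $rs$ of positive integers such that $r\equiv\lambda s \bmod p$ for some $\lambda\in\cG_m\setminus\{1\}$. The main result of Munsch and Shparlinski~\cite[Theorem~2.9]{MS} is that
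\begin{equation}\label{eq:MS}
\frac1m\#\{\chi\in\cX_{p,m}:~L(1/2,\chi)\ne0\}\ge c(\varepsilon)\frac{\log\vartheta(m,p)}{\log p}
\end{equation}
for odd $d\le p^{1/8-\varepsilon}$, with $c(\varepsilon)>0$. Their argument combines bounds for product sets of fractions from~\cite{BKS,Sht}, an asymptotic formula for the twisted second moment, and the optimisation of a quadratic form in~\cite{IS}. We know of no other proof.

\subsection{Summary of the results and methods}

We prove~\eqref{eq:MS} with a constant on the right-hand side, and in a longer range of $d$; see Theorem~\ref{thm:main}. No twisted moment is evaluated and nothing is optimised.

The off-diagonal terms of a mollified moment are indexed by the fractions $a/b$ which lie in $\pm\cG_m$ modulo $p$. Rather than shortening the mollifier to avoid these fractions, we play two estimates against each other. Suppose that $ab$ is about $p^{1/k}$.
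\begin{itemize}
\item There are at most about $d^{1/k}$ such fractions, if each is counted with a weight $1/k$ for every prime factor of $ab$ (Lemma~\ref{lem:product}).
\item A sufficiently smooth mollifier supplies just this weight (Lemma~\ref{lem:coeff}).
\end{itemize}
The only outside inputs are the approximate functional equation, the expression of $L(s,\chi)$ by Hurwitz zeta functions, and elementary bounds for sums over primes and for divisor functions.

Several ideas are borrowed. Counting small fractions in a subgroup through their $k$-fold products is due to Bourgain, Konyagin and Shparlinski~\cite{BKS}; see~\cite{Cil,Sht} for refinements of their product set bound. The weight in Lemma~\ref{lem:product} is suggested by Bonami's hypercontractive inequality~\cite{Bon}. Our mollifier is a smooth form of the weights of Barban and Vehov~\cite{BV}. It is well known in sieve theory that smoothed M\"obius sums are iterated differences; see Granville, Koukoulopoulos and Maynard~\cite{GKM}. What appears to be new is Lemma~\ref{lem:product} and its pairing with Lemma~\ref{lem:coeff}.

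We also reprove the other principal result of~\cite{MS}, on the moments of $L(1,\chi)$. Sections~\ref{sec:polylog} and~\ref{sec:L1} serve only this purpose.

\section{Main results}

\subsection{Setting}

Throughout, $p=md+1$ is an odd prime and $\chi_0$ is the principal character. The even and the odd characters in $\cX_{p,m}$ form the sets $\cX_{p,m}^+$ and $\cX_{p,m}^-$. We require $d$ to be odd only in Theorem~\ref{thm:moments}, where this ensures that $\#\cX_{p,m}^-=m/2$.

\subsection{Moments of $L(1,\chi)$ over small subgroups}

With $\tau_k$ the $k$-fold divisor function, put $a(k)=\sum_{n\ge1}\tau_k(n)^2/n^2$ and
\[
M_{2k}(p,m)=\frac1m\sum_{\substack{\chi\in\cX_{p,m}\\ \chi\ne\chi_0}}|L(1,\chi)|^{2k},\quad
M_{2k}^-(p,m)=\frac2m\sum_{\chi\in\cX_{p,m}^-}|L(1,\chi)|^{2k}.
\]

\begin{thm}\label{thm:moments}
Fix positive integers $k$, $A$ and a real $\kappa<1$. For odd $d\le(\log p)^A$, both $M_{2k}(p,m)$ and $M_{2k}^-(p,m)$ are equal to
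\[
a(k)+O\bigl(p^{-\kappa/\varphi(d)}\bigr).
\]
\end{thm}

\begin{rem}
This is~\cite[Theorem~2.1]{MS} without the additional error term $p^{-1/4+o(1)}$. That theorem is stated for all $d$, but is proved, and is an asymptotic formula, only for $\varphi(d)=o(\log p)$. This range is covered by $A=2$. Some restriction is necessary, since $M_{2k}^-(p,2)$ is unbounded for $p\equiv3\bmod4$ by~\cite{BCE}.
\end{rem}

\subsection{Non-vanishing of $L(1/2,\chi)$ over small subgroups}

Our main result is the following.

\begin{thm}\label{thm:main}
For every $0<\varepsilon<1/4$ there is $c(\varepsilon)>0$ such that, whenever $d\le p^{1/4-\varepsilon}$,
\[
\frac1m\#\{\chi\in\cX_{p,m}^+:~L(1/2,\chi)\ne0\}\ge c(\varepsilon).
\]
\end{thm}

\begin{rem}
Since $\vartheta(m,p)<p$, the case $\varepsilon=1/8$ gives~\eqref{eq:MS} for all $d\le p^{1/8}$, with an absolute constant. Theorem~\ref{thm:main} also contains~\cite[Corollary~2.12]{MS}, with no exceptional primes. We do not recover the explicit proportions given for almost all primes in~\cite[Theorem~2.11]{MS}.
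\end{rem}

\section{Preliminaries}

\subsection{Notation and conventions}

Constants implied by $O$ and $\ll$ may depend on the parameter $\delta$ below, and in Sections~\ref{sec:polylog} and~\ref{sec:L1} on $k$, $A$ and $\kappa$. Elsewhere they are independent of $k$.

The letter $q$ denotes a prime, $v_q$ is the $q$-adic valuation, $\omega(n)$ is the number of distinct prime factors of $n$, and $\tau=\tau_2$. We freely use that $\tau_k(n)$ and $B^{\omega(n)}$ are $n^{o(1)}$ for fixed $k$ and $B\ge1$. For a positive rational $x=a/b$ in lowest terms we set
\[
H(x)=ab,\qquad \omega(x)=\omega(ab),\qquad \tau(x)=\tau(ab).
\]
The height $H$ satisfies $H(xy)\le H(x)H(y)$.

Let $\cR$ be the group of positive rationals $a/b$ with $p\nmid ab$ whose residue modulo $p$ lies in $\pm\cG_m$, and let
\[
N(T)=\#\{x\in\cR:~H(x)\le T\}.
\]
We write $\E$ for the average over $\chi\in\cX_{p,m}^+$. This group has at least $m/2$ elements and is the annihilator of $\pm\cG_m$, so
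\begin{equation}\label{eq:orth}
\E\,\chi(r)\overline\chi(s)=
\begin{cases}1&\text{if $p\nmid rs$ and $r/s\in\cR$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Two formulas for $L(1/2,\chi)$}

For every $\chi$ modulo $p$, including $\chi_0$, we have $L(s,\chi)=p^{-s}\sum_{r<p}\chi(r)\zeta(s,r/p)$, where $\zeta(s,\alpha)$ is the Hurwitz zeta function~\cite[Chapter~12]{Ap}. As $\zeta(1/2,\alpha)=\alpha^{-1/2}+\zeta(1/2,1+\alpha)$, this gives
\begin{equation}\label{eq:Hur}
L(1/2,\chi)=\sum_{r=1}^{p-1}\chi(r)\left(r^{-1/2}+\eta_r\right),\qquad \eta_r\ll p^{-1/2},
\end{equation}
with $\eta_r$ independent of $\chi$.

For even $\chi\ne\chi_0$, the approximate functional equation~\cite[Theorem~5.3]{IK} states that for all real $u$
\begin{equation}\label{eq:AFE}
L(1/2,\chi)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}V\left(\frac n{p^{1/2+u}}\right)
+\epsilon_\chi\sum_{n\ge1}\frac{\overline\chi(n)}{\sqrt n}V\left(\frac n{p^{1/2-u}}\right).
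\end{equation}
Here $\epsilon_\chi$ is the root number, so $|\epsilon_\chi|=1$, and
\[
V(y)=\frac1{\Gamma(1/4)}\int_{\pi y^2}^\infty e^{-t}t^{-3/4}\,dt,\qquad 0\le V(y)\le1,\qquad V(y)\ll e^{-y}.
\]

\subsection{A smooth weight}

The next construction is classical; see~\cite[Theorem~1.3.5]{Hor}.

\begin{lem}\label{lem:psi}
For $\delta>0$ there are $C\ge1$ and a smooth even probability density $\psi$, supported in $[-\delta,\delta]$, such that every measurable $g$ with $|g|\le1$ satisfies
\[
|(g*\psi)^{(j)}|\le C^j j!^{1+\delta},\qquad j\ge0.
\]
\end{lem}

\begin{proof}
Put $C=\zeta(1+\delta)/\delta$ and $t_i=1/(Ci^{1+\delta})$, so that $\sum_{i\ge1}t_i=\delta$. Let $\psi$ be the infinite convolution of the uniform densities on the intervals $[-t_i,t_i]$. Convolving with the $i$th density and then differentiating amounts to taking a difference quotient of step $2t_i$, which multiplies the supremum norm by at most $1/t_i$. Hence $\psi$ is smooth and $|(g*\psi)^{(j)}|\le1/(t_1\cdots t_j)$.
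\end{proof}

\subsection{Product sets of fractions}

Let $\cA^{(k)}$ be the set of products of $k$ elements of $\cA$, repetitions being allowed.

\begin{lem}\label{lem:product}
For every finite set $\cA$ of positive rationals and every integer $k\ge1$,
\[
\sum_{x\in\cA}\frac1{k^{\omega(x)}\tau(x)^3}\le\bigl(\#\cA^{(k)}\bigr)^{1/k}.
\]
\end{lem}

\begin{proof}
Choose independently for each prime $q$ a non-zero integer $e_q$, which takes the value $e$ with probability $1/(2|e|(|e|+1))\ge(|e|+1)^{-3}$. Let
\[
\cB=\{x\in\cA:~v_q(x)\in\{0,e_q\}\text{ for all }q\}.
\]
A given $x\in\cA$ lies in $\cB$ with probability at least $\tau(x)^{-3}$. Taking expectations, we see that it suffices to prove, for every outcome, that
\begin{equation}\label{eq:B}
\sum_{x_1,\dots,x_k\in\cB}k^{-\omega(x_1)-\dots-\omega(x_k)}\le\#\cA^{(k)}.
\end{equation}
If $y=x_1\cdots x_k$ with $x_i\in\cB$, then $q$ occurs in exactly $j_q=v_q(y)/e_q$ of the factors. Thus $y$ determines $J=\sum_qj_q=\sum_i\omega(x_i)$, and it has at most $\prod_q\binom k{j_q}\le k^J$ such factorisations. So each $y\in\cA^{(k)}$ contributes at most $1$ to the left-hand side of~\eqref{eq:B}.
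\end{proof}

\begin{rem}
A loss growing with $k$ cannot be avoided. In the arXiv version of~\cite{MS}, Lemma~3.2 asserts that
\[
\#\cA^{(k)}>\exp(-C_0k\log Q/\log\log Q)(\#\cA)^k,
\]
with an absolute $C_0$, for all large $Q$, all $k$, and all sets $\cA$ of fractions with numerators and denominators at most $Q$. This fails for $\cA=\{1,\dots,Q\}$ and large $k$: the left-hand side is at most $(k+1)^Q$, while the right-hand side exceeds $2^k$. That lemma enters the proof of~\eqref{eq:MS} with unbounded $k$, through~\cite[Lemma~4.3]{MS}, so our argument also closes a gap. We have not seen the journal version of~\cite{MS}.
\end{rem}

\section{Small solutions to linear congruences}

\subsection{Bounds for $d$ up to a power of $p$}

We begin with a standard count; compare~\cite[Lemma~2]{CG}.

\begin{lem}\label{lem:count}
For $T\ge2$ we have $N(T)\ll d(1+T/p)\log T$.
\end{lem}

\begin{proof}
Fix $\lambda\in\pm\cG_m$, and order by slope the coprime pairs $(a,b)$ in $(0,X]\times(0,Y]$ with $a\equiv\lambda b\bmod p$. Two consecutive pairs form with the origin a triangle of area $|ab'-a'b|/2\ge p/2$. These triangles do not overlap, so there are at most $1+2XY/p$ pairs. The pairs with $ab\le T$ are covered by $O(\log T)$ boxes with $X=2^i$ and $Y=2T/X$, and there are at most $2d$ values of $\lambda$.
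\end{proof}

For the next lemma and for Section~\ref{sec:nonvan}, we fix $0<\delta<1/60$ and assume that $d\le p^{1/4-15\delta}$. We put
\[
P=p^{1+10\delta},\qquad W(1)=1,\qquad W(n)=n^{2\delta}\left(\frac{\log n}{\log P}\right)^{\omega(n)}\quad(n\ge2).
\]
Note that $W(a)W(b)\le W(ab)$ for coprime $a$ and $b$.

\begin{lem}\label{lem:key}
For $Y\ge1$ we have
\[
\sum_{\substack{x\in\cR\\ Y\le H(x)\le P}}\frac{W(H(x))}{\sqrt{H(x)}}\ll Y^{-\delta}.
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:count} gives $N(P)\ll p^{1/4-5\delta}\log p\ll P^{1/4-4\delta}$. For an integer $k\ge1$, let $T=P^{1/k}$ and
\[
\cA=\{x\in\cR:~T^{1/2}<H(x)\le T\}.
\]
Since $\cR$ is a group, $\#\cA^{(k)}\le N(P)$. For $x\in\cA$ we have $W(H(x))\le T^{2\delta}k^{-\omega(x)}$ and $\tau(x)^3\ll T^\delta$. By Lemma~\ref{lem:product}, uniformly in $k$,
\[
\sum_{x\in\cA}\frac{W(H(x))}{\sqrt{H(x)}}\ll T^{-1/4+3\delta}N(P)^{1/k}\ll T^{-\delta}.
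\]
For $k=1,2,4,\dots$ these sets cover all $x\in\cR$ with $1<H(x)\le P$. Only the values $T\ge\max\{2,Y\}$ matter, and any two of them differ by a factor of at least $2$, so the total is $O(Y^{-\delta})$. The term $x=1$ equals $1$ and is present only if $Y=1$.
\end{proof}

\subsection{Bounds for $d$ up to a power of $\log p$}\label{sec:polylog}

In this range a rank argument is enough. Describing a group of small rank by a few primes is familiar from the work of Chang~\cite{Ch}.

\begin{lem}\label{lem:rank}
If $d\le(\log p)^A$ for a fixed integer $A\ge1$, then for $T\ge2$
\[
N(T)\ll(1+T/p)(\log T)^{2A+2}.
\]
\end{lem}

\begin{proof}
For $\log T\ge\sqrt{\log p}$ this follows from Lemma~\ref{lem:count}. Otherwise we may assume that $p$ is large. Suppose that $\cR$ contains $r=2A+3$ multiplicatively independent elements of height at most $T$. Their products with integer exponents in $[0,\sqrt{\log p}/r]$ are distinct and have height at most $p$. This gives $N(p)\gg(\log p)^{A+3/2}$, contrary to Lemma~\ref{lem:count}.

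Hence the vectors $(v_q(x))_q$, for $x\in\cR$ with $H(x)\le T$, span a space of dimension at most $2A+2$. They are therefore determined by a suitable set of at most $2A+2$ coordinates, each of which takes $O(\log T)$ values.
\end{proof}

The following bound is due to Louboutin and Munsch~\cite{LM}.

\begin{lem}\label{lem:least}
Every $x\in\cR\setminus\{1\}$ satisfies $H(x)\ge p^{1/\varphi(d)}/2$.
\end{lem}

\begin{proof}
Let $x=a/b$, in lowest terms, have order $e$ modulo $p$. Then $e$ divides $\operatorname{lcm}(2,d)$, so $\varphi(e)\le\varphi(d)$. If $\Phi_e$ is the cyclotomic polynomial, then $b^{\varphi(e)}\Phi_e(a/b)$ is a non-zero multiple of $p$, of absolute value at most $(a+b)^{\varphi(e)}\le(2ab)^{\varphi(d)}$.
\end{proof}

\section{Proof of the result on moments of $L(1,\chi)$}\label{sec:L1}

We may assume that $\kappa>0$. Let $\cY$ be $\cX_{p,m}$ or $\cX_{p,m}^-$, and put $S(\chi)=\sum_{n\le p^2}\chi(n)/n$. Then $S(\chi)\ll\log p$ for all $\chi$, and partial summation gives $L(1,\chi)=S(\chi)+O(1/p)$ for $\chi\ne\chi_0$. Since $\#\cY=p^{1+o(1)}$, the moment in question equals, up to $O(p^{-\kappa})$,
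\[
\frac1{\#\cY}\sum_{\chi\in\cY}|S(\chi)|^{2k}
=\sum_{r,s\le p^{2k}}\frac{t(r)t(s)}{rs}\cdot\frac1{\#\cY}\sum_{\chi\in\cY}\chi(r)\overline\chi(s),
\]
where $0\le t(n)\le\tau_k(n)$, and $t(n)=\tau_k(n)$ for $n\le p^2$. The terms $r=s$ give $a(k)+O(p^{-\kappa})$.

As $\cY$ is a union of cosets of $\cX_{p,m}^+$, by~\eqref{eq:orth} the other terms vanish unless $r/s\in\cR$. Write $r=an$ and $s=bn$ with $a,b$ coprime. Then $t(r)t(s)\le\tau_k(ab)\tau_k(n)^2$, so these terms contribute at most
\[
a(k)\sum_{\substack{x\in\cR\\1<H(x)\le p^{4k}}}\frac{\tau_k(H(x))}{H(x)}
\]
in absolute value. Put $\eta=(1-\kappa)/(4k)$. By Lemma~\ref{lem:rank}, the range $T/2<H(x)\le T$ contributes $O(T^{\eta-1}+T^\eta/p)$. By Lemma~\ref{lem:least}, it is enough to sum this over the powers of two $T\in[p^{1/\varphi(d)}/2,\,2p^{4k}]$. The result is $O(p^{-\kappa/\varphi(d)})$, which proves Theorem~\ref{thm:moments}. \qed

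\section{Proof of the result on non-vanishing of $L(1/2,\chi)$}\label{sec:nonvan}

\subsection{The mollifier}

Let $\delta=\varepsilon/15$, take $\psi$ and $C$ from Lemma~\ref{lem:psi}, and write $\ell(n)=\log n/\log p$. The function $f=\mathbf 1_{(-\infty,2\delta]}*\psi$ equals $1$ on $(-\infty,\delta]$ and $0$ on $[3\delta,\infty)$. Our mollifier is
\[
M(\chi)=\sum_{h\le p^{3\delta}}\frac{\mu(h)f(\ell(h))\chi(h)}{\sqrt h}.
\]
Its products with Dirichlet series have coefficients of the form
\[
c_F(n)=\sum_{h\mid n}\mu(h)f(\ell(h))F(\ell(n/h)).
\]

\begin{lem}\label{lem:coeff}
Let $F=g*\psi$, where $g$ is real and measurable with $|g|\le1$. Uniformly in $g$ and in integers $a\ge1$,
\[
\sum_{n\le p}\frac{c_F(an)^2}n\ll W(a)^2.
\]
In particular, $c_F(a)\ll W(a)$.
\end{lem}

\begin{proof}
Let $q_1,\dots,q_j$ be the distinct prime factors of $n$, and let $G(u)=f(u)F(\ell(n)-u)$. Then $c_F(n)$ is a $j$-fold difference of $G$:
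\[
c_F(n)=(-1)^j\int_0^{\ell(q_1)}\cdots\int_0^{\ell(q_j)}G^{(j)}(u_1+\dots+u_j)\,du_j\cdots du_1.
\]
Lemma~\ref{lem:psi} and the Leibniz rule give
\begin{equation}\label{eq:point}
|c_F(n)|\le(2C)^jj!^{1+\delta}\prod_{q\mid n}\ell(q).
\end{equation}
Define
\[
w(n)=(8C)^{\omega(n)}\omega(n)!^{1+\delta}\prod_{q\mid n}\ell(q).
\]
Write $n=n_1n_2$, where $n_1$ is composed of primes dividing $a$ and $n_2$ is coprime to $a$. Since $(i+j)!\le2^{i+j}i!j!$, the bound~\eqref{eq:point} for $an$ implies $|c_F(an)|\le w(a)w(n_2)$. Also $\sum1/n_1\le2^{\omega(a)}$. Hence
\begin{equation}\label{eq:split}
\sum_{n\le p}\frac{c_F(an)^2}n\le2^{\omega(a)}w(a)^2\sum_{n\le p}\frac{w(n)^2}n.
\end{equation}

We estimate both factors by the inequality
\begin{equation}\label{eq:mult}
\omega(n)!\prod_{q\mid n}\ell(q)\le\Bigl(\sum_{q\mid n}\ell(q)\Bigr)^{\omega(n)}\le\ell(n)^{\omega(n)}.
\end{equation}
First, as $\omega(a)!\le a$ and $\log P\le2\log p$, it gives
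\[
2^{\omega(a)}w(a)\le(32C)^{\omega(a)}a^{-\delta}W(a)\ll W(a).
\]
Next, for $n\le p$ the left-hand side of~\eqref{eq:mult} is at most $1$. Removing its $3/2$th power from $w(n)^2$, we find for $\omega(n)=j$ that
\[
w(n)^2\le(8C)^{2j}j!^{1/2+2\delta}\prod_{q\mid n}\ell(q)^{1/2}.
\]
Therefore
\[
\sum_{n\le p}\frac{w(n)^2}n\le\sum_{j\ge0}(8C)^{2j}j!^{1/2+2\delta}\,\frac1{j!}
\biggl(\sum_{q\le p}\frac{\ell(q)^{1/2}}{q-1}\biggr)^j.
\]
The sum over $q$ is $O(1)$, by Mertens' estimate and partial summation. Since $2\delta<1/2$, the series is $O(1)$ too, and the lemma follows from~\eqref{eq:split}.
\end{proof}

\subsection{The first moment}

By~\eqref{eq:Hur} and~\eqref{eq:orth},
\[
\E\,L(1/2,\chi)M(\chi)=\sum_{h\le p^{3\delta}}\frac{\mu(h)f(\ell(h))}{\sqrt h}
\sum_{\substack{r<p\\ hr\in\cR}}\left(r^{-1/2}+\eta_r\right).
\]
For each $h$ there are at most $2d$ values of $r$. So the $\eta_r$, and the terms with $hr\ge p$, contribute $O(dp^{3\delta-1/2})=O(p^{-1/4})$. What is left is
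\[
\sum_{n<p,\ n\in\cR}\frac{c_1(n)}{\sqrt n},
\]
where $c_1$ corresponds to the constant function $F=1$. For $n\le p^\delta$ we have $c_1(n)=\sum_{h\mid n}\mu(h)$, which is $1$ for $n=1$ and $0$ otherwise. For the remaining $n$ we use $c_1(n)\ll W(n)$ and Lemma~\ref{lem:key} with $Y=p^\delta$. This yields
\begin{equation}\label{eq:first}
\E\,L(1/2,\chi)M(\chi)=1+O\bigl(p^{-\delta^2}\bigr).
\end{equation}

\subsection{The second moment}

Now let $F=g*\psi$ with $g(v)=V(p^{v-1/2})$, so that
\[
F(\ell(n))=\int\psi(u)V\bigl(n/p^{1/2+u}\bigr)\,du\ll\exp\bigl(-n/p^{1/2+\delta}\bigr).
\]
We integrate~\eqref{eq:AFE} against $\psi(u)$. As $\psi$ is even, the two sums become complex conjugates, and for even $\chi\ne\chi_0$ we obtain
\[
|L(1/2,\chi)|\le2\biggl|\sum_{n\ge1}\frac{\chi(n)F(\ell(n))}{\sqrt n}\biggr|.
\]
Multiply by $|M(\chi)|$ and put $Z=p^{1/2+5\delta}=P^{1/2}$, so that $Z<p$. The terms with $hn>Z$ have $n>p^{1/2+2\delta}$, and their total is $O(1)$ by the decay of $F$. Thus
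\[
|L(1/2,\chi)M(\chi)|\le2\biggl|\sum_{r\le Z}\frac{c_F(r)\chi(r)}{\sqrt r}\biggr|+O(1).
\]
Since $L(1/2,\chi_0)=(1-p^{-1/2})\zeta(1/2)$, the principal character contributes $O(p^{3\delta}/m)=O(1)$ to the mean square. By~\eqref{eq:orth},
\[
\E\,|L(1/2,\chi)M(\chi)|^2\ll1+\sum_{\substack{r,s\le Z\\ r/s\in\cR}}\frac{|c_F(r)c_F(s)|}{\sqrt{rs}}.
\]
Write $r=an$ and $s=bn$ with $a,b$ coprime; then $ab\le P$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:coeff}, the terms with a given $a/b$ add up to at most
\[
\frac1{\sqrt{ab}}\sum_{n\le p}\frac{|c_F(an)c_F(bn)|}n\ll\frac{W(a)W(b)}{\sqrt{ab}}\le\frac{W(ab)}{\sqrt{ab}}.
\]
Lemma~\ref{lem:key} with $Y=1$ now shows that
\begin{equation}\label{eq:second}
\E\,|L(1/2,\chi)M(\chi)|^2\ll1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

If $p$ is large in terms of $\varepsilon$, then~\eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality give
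\[
\frac{\#\{\chi\in\cX_{p,m}^+:~L(1/2,\chi)\ne0\}}{\#\cX_{p,m}^+}
\ge\frac{|\E\,L(1/2,\chi)M(\chi)|^2}{\E\,|L(1/2,\chi)M(\chi)|^2}\gg1,
\]
and we recall that $\#\cX_{p,m}^+\ge m/2$. For the finitely many remaining primes it suffices to note that $L(1/2,\chi_0)\ne0$. \qed

\end{document}
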